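\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{setting}[theo]{Setting}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\cost}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\sE}{|\partial E|}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\EVI}{\mathrm{EVI}}

\begin{document}
\title{The dynamical Schr\"odinger problem\\ without contractive gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
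We prove that the dynamical Schr\"odinger problem on a metric space $\Gamma$-converges to the geodesic problem as the temperature $\eps$ vanishes, without assuming that the entropy generates a contractive flow. Under a weak compactness assumption, geodesic semiconvexity is enough, and so is quasiconvexity. The cost converges at rate $\eps^{2/3}$ in general and at rate $\eps^{2r/(r+2)}$ in $r$-smooth spaces. These exponents are optimal. The results cover the Boltzmann entropy on every $\CD(K,\infty)$ space and R\'enyi entropies on compact spaces with a negative Ricci lower bound. An additional argument gives $\Gamma$-convergence on metric graphs.
\end{abstract}

\noindent MSC [2020] 49J45, 49Q22, 53C23.\\
Keywords: Schr\"odinger problem, Gamma-convergence, metric slope, minimizing movements

\tableofcontents

\section{Introduction}

Schr\"odinger asked how a cloud of Brownian particles most probably moves between two observed distributions. In dynamical form, the answer minimizes the kinetic energy of optimal transport plus a multiple of the Fisher information, and optimal transport reappears when the noise is switched off \cite{Leo}. Since the Fisher information is the squared Wasserstein slope of the entropy, the problem can be posed for any functional $E$ on any metric space $(X,d)$: minimize
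\begin{equation}\label{eq:action}
\A_\eps(\gamma)=\frac12\int_0^1|\dot\gamma_t|^2\,dt+\frac{\eps^2}2\int_0^1\sE^2(\gamma_t)\,dt
\end{equation}
among curves with given endpoints.

Monsaingeon, Tamanini and Vorotnikov \cite[Theorems 4.3 and 4.6]{MTV} proved that \eqref{eq:action} $\Gamma$-converges to the kinetic energy as $\eps\downarrow0$, provided that $E$ generates a gradient flow in the sense of the Evolution Variational Inequality ($\EVI$). They regularize a curve by letting each of its points flow for a short time, a device that goes back to \cite{EMR,BM}. Contractivity of the flow then controls the speed of the new curve. Ambrosio and Brena \cite{AB}, building on \cite{ABB}, gave another proof and allowed the endpoints and the functional to vary. They also need an $\EVI$ flow or Lipschitz resolvents.

This is a serious restriction. The Boltzmann entropy has an $\EVI$ flow only on $\RCD$ spaces \cite{AGS2}, and the heat flow already fails to contract on non-Euclidean normed spaces \cite{OS}. For lack of such a flow, R\'enyi entropies in negative curvature are left aside in \cite[Section 6.3]{MTV}. For the same reason, Krautz and Pietschmann \cite{KP} recently left open the $\Gamma$-convergence on metric graphs.

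Our main result is \textbf{$\Gamma$-convergence without a flow (Theorem \ref{t:gamma})}. In place of $\EVI$ we ask that, of any two points, one can step towards the other while its entropy grows at a bounded rate. This holds if $E$ is $\lambda$-convex, or just quasiconvex, along some geodesic between any two points. We also ask that discretizing time does not lower the cost. This follows from the weak compactness assumed in \cite{MTV} to obtain minimizers. Both conditions also follow from $\EVI$ on a length space, with no compactness, so on length spaces the theorem contains those of \cite{MTV}.

The second result is the \textbf{optimal rate for the cost (Corollary \ref{c:rate}, Theorem \ref{t:smooth} and Proposition \ref{p:sharp})}. For endpoints of finite entropy the error is $O(\eps^{2/3})$. It improves to $O(\eps^{2r/(r+2)})$ if the space has smoothness of order $r\in[1,2]$. Each exponent is optimal for the Boltzmann entropy over the plane with the $\ell^r$ norm. In particular, the $O(\eps)$ bound that follows from \cite[Theorem 3.12]{MTV} is false without $\EVI$.

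We do not regularize a given curve. We release a particle from each endpoint, steer the two towards each other, and let both slide down the entropy. Steering with a drift that forces a meeting at a prescribed time is familiar from coupling arguments \cite{ATW}. The sliding step is De Giorgi's minimizing movement, relaxed by Ekeland's principle as in \cite{MS}. What we use is that the sum of the two entropies is, up to a bounded error, a Lyapunov function for the combined motion.

\begin{rmk}
The theorems of \cite{MTV} also apply to spaces that are not length spaces. We do not recover that case, which occurs in none of the examples given there. We also do not know whether our discretization hypothesis can be dropped for convex $E$.
\end{rmk}

\paragraph{Structure of the paper.}
Section \ref{s:heur} describes the construction formally, and Section \ref{s:est} carries it out in metric spaces. Section \ref{s:gamma} proves the $\Gamma$-convergence. Section \ref{s:rate} determines the rate. Section \ref{s:ex} treats $\CD(K,\infty)$ spaces, R\'enyi entropies and metric graphs.

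\section{Heuristics}\label{s:heur}

Nothing in this section is used later. Let $E\ge0$ be smooth and convex on a smooth normed space, and let $-\nabla E$ be its steepest descent field. Given endpoints $x,y$ and $b>0$, solve on $[0,1/2)$
\[
\dot p=v-b\nabla E(p),\qquad \dot q=-v-b\nabla E(q),\qquad v=\frac{q-p}{1-2t},
\]
with $p_0=x$ and $q_0=y$. The particles meet at time $1/2$, so their paths form a curve $\gamma$ from $x$ to $y$. Convexity gives $(dE(p)-dE(q))[v]\le0$, whence
\[
\frac d{dt}\big(E(p)+E(q)\big)\le-b\big(\|\nabla E(p)\|^2+\|\nabla E(q)\|^2\big).
\]
With $B=E(x)+E(y)$ we get $\int_0^1\|\nabla E(\gamma_t)\|^2dt\le B/b$. The term $b\nabla E$ therefore has $L^2$ norm at most $\sqrt{bB}$. Moreover
\[
\dot v=\frac{b\,(\nabla E(p)-\nabla E(q))}{1-2t},
\]
so Hardy's inequality keeps $v$ within $O(\sqrt{bB})$ of $y-x$ in $L^2$. Altogether
\[
\A_\eps(\gamma)-\tfrac12\|y-x\|^2\lesssim\sqrt{bB}+\eps^2B/b,
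\]
and the best choice of $b$ gives $(\eps B)^{2/3}$. Two trajectories of the gradient flow are never compared.

\section{Estimates in metric spaces}\label{s:est}

\subsection{Preliminaries and setting}

Let $E:X\to\R\cup\{+\infty\}$ have domain $D(E)$. Its slope is
\[
\sE(p)=\limsup_{q\to p}\frac{[E(p)-E(q)]^+}{d(p,q)},
\]
with value $+\infty$ outside $D(E)$ and $0$ at isolated points of $D(E)$. For $\gamma\in C([0,1],X)$ put
\[
\A(\gamma)=\frac12\int_0^1|\dot\gamma_t|^2dt,\qquad \I(\gamma)=\frac12\int_0^1\sE^2(\gamma_t)\,dt,\qquad \A_\eps=\A+\eps^2\I,
\]
where $\A=+\infty$ if $\gamma$ is not absolutely continuous. Recall that $2\A(\gamma)$ is the supremum of $\sum_i d^2(\gamma_{t_{i-1}},\gamma_{t_i})/(t_i-t_{i-1})$ over all partitions. The cost $\cost_\eps(x,y)$ is the infimum of $\A_\eps$ over curves from $x$ to $y$. It is at least $\frac12d^2(x,y)$.

An \emph{$n$-chain} from $x$ to $y$ is a list $z=(z_0,\dots,z_n)$ with $z_0=x$ and $z_n=y$. Its discrete actions are
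\[
\A^n(z)=\frac n2\sum_{k=1}^nd^2(z_{k-1},z_k),\qquad \I^n(z)=\frac1{2n}\sum_{k=1}^{n-1}\sE^2(z_k).
\]

\begin{setting}\label{setting}
We assume the following.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $(X,d)$ is complete.
\item $E$ is lower semicontinuous and bounded below on bounded sets, and $D(E)$ is dense.
\item For each bounded $U\subset X$ there is $\Lambda_U\ge0$ with this property. Given $p,q\in U\cap D(E)$, $\theta\in(0,1/2]$ and $\delta>0$, after possibly exchanging $p$ and $q$, there is $p'\in X$ with
\begin{gather*}
d(p,p')\le\theta d(p,q)+\delta,\qquad d(p',q)\le(1-\theta)d(p,q)+\delta,\\
E(p')\le E(p)+\Lambda_U\,\theta d(p,q)+\delta .
\end{gather*}
\item Let $x,y\in D(E)$ and $\eps>0$. If $z^j$ are $n_j$-chains from $x$ to $y$ with $n_j\to\infty$ and $\sup_{j,k}E(z^j_k)<\infty$, then
\[
\cost_\eps(x,y)\le\liminf_{j\to\infty}\big(\A^{n_j}(z^j)+\eps^2\I^{n_j}(z^j)\big).
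\]
\end{enumerate}
\end{setting}

The usual way to obtain (A4) is compactness.

\begin{hyp}\label{hyp}
There is a Hausdorff topology $\sigma$ on $X$ for which $d$ is sequentially lower semicontinuous. Every bounded sequence with $\sup_jE(p_j)<\infty$ has a $\sigma$-convergent subsequence, and $\sE$ is lower semicontinuous along such $\sigma$-convergent sequences.
\end{hyp}

If this holds without the restriction $\sup_jE(p_j)<\infty$, we speak of the \emph{strong form}. The strong form is \cite[Assumption 3.2]{MTV}.

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, with $\omega(s)=o(s)$ as $s\downarrow0$. We call $E$ \emph{$\omega$-convex} if any $p,q\in D(E)$ are joined by a constant-speed minimizing geodesic with
\[
E(\gamma_t)\le(1-t)E(p)+tE(q)+t(1-t)\,\omega(d(p,q)),\qquad t\in[0,1].
\]
Geodesic $\lambda$-convexity implies this with $\omega(s)=\lambda^-s^2/2$. For $\omega$-convex $E$,
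\begin{equation}\label{eq:global}
\sE(p)=\sup_{q\in D(E)\setminus\{p\}}\frac{[E(p)-E(q)-\omega(d(p,q))]^+}{d(p,q)} .
\end{equation}
Indeed, ``$\ge$'' follows by letting $t\downarrow0$ along the geodesic, and ``$\le$'' follows from $\omega(s)=o(s)$. In particular the slope is then $d$-lower semicontinuous.

To compare with \cite{MTV}, suppose that an $\EVI_\lambda$ flow $S_h$ starts from every point, and let $I(h)=\int_0^he^{\lambda s}ds$. By \cite[Section 3]{MS}, $S_h$ is $e^{-\lambda h}$-Lipschitz, the speed of a trajectory equals the slope, and $E$ decreases along it at rate $\sE^2$. Moreover, for $v\in D(E)$,
\begin{align}
e^{\lambda h}d^2(S_hz,v)-d^2(z,v)&\le 2I(h)\big(E(v)-E(S_hz)\big),\label{eq:evi}\\
\sE^2(S_hz)&\le\frac{\sE^2(v)}{2e^{\lambda h}-1}+\frac{d^2(z,v)}{I(h)^2}\qquad\text{if }-\lambda h<\log2.\label{eq:reg}
\end{align}

\begin{prop}\label{p:criteria}
Assume \textup{(A1)} and \textup{(A2)}.
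\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is $\omega$-convex, then \textup{(A3)} holds, even with $\delta=0$.
\item The same is true if $E=E_1+E_2$, where $E_2$ is Lipschitz on bounded sets and any $p,q\in D(E)$ are joined by a geodesic on which $E_1\le\max\{E_1(p),E_1(q)\}$.
\item Assumption \ref{hyp} implies \textup{(A4)}.
\item If $X$ is a length space and an $\EVI_\lambda$ flow of $E$ starts from every point, then \textup{(A3)} and \textup{(A4)} hold.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Arrange that $E(q)\le E(p)$ and take $p'=\gamma_\theta$. The constant $\Lambda_U=\sup\{\omega(s)/s:0<s\le\operatorname{diam}U\}$ works.

(ii) Arrange that $E_1(q)\le E_1(p)$ and take $p'=\gamma_\theta$. For $\Lambda_U$ take a Lipschitz constant of $E_2$ on the $\operatorname{diam}U$-neighbourhood of $U$.

(iii) Pass to a subsequence that realizes the lower limit, which we may assume finite. Put $\gamma^j_t=z^j_{\lfloor n_jt\rfloor}$. By Cauchy--Schwarz these points stay in a bounded set, and $\limsup_jd(\gamma^j_s,\gamma^j_t)\le C|t-s|^{1/2}$. Along a diagonal subsequence, $\gamma^j_s$ has a $\sigma$-limit $\gamma_s$ for each rational $s$. By lower semicontinuity of $d$ and completeness, $\gamma$ extends to a H\"older curve from $x$ to $y$.

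For any $t$, a $\sigma$-limit $w$ of a subsequence of $\gamma^j_t$ satisfies $d(w,\gamma_s)\le C|t-s|^{1/2}$ for all rational $s$. Hence $w=\gamma_t$, and $\gamma^j_t\to\gamma_t$ in $\sigma$ for every $t$. The partition formula gives $\A(\gamma)\le\liminf_j\A^{n_j}(z^j)$, and Fatou's lemma gives $\I(\gamma)\le\liminf_j\I^{n_j}(z^j)$.

(iv) For (A3) we follow the computation of \cite{DS}. Arrange that $E(q)\le E(p)$ and set
\[
\Psi(w)=(1-\theta)d^2(p,w)+\theta d^2(w,q)\ \ge\ \Psi_0:=\theta(1-\theta)d^2(p,q).
\]
Since $X$ is a length space, there are points $z_h$ with $\Psi(z_h)\le\Psi_0+h^2$. Put $w_h=S_hz_h$. A convex combination of \eqref{eq:evi} for $v=p$ and $v=q$ gives
\[
e^{\lambda h}\Psi(w_h)-\Psi_0-h^2\le2I(h)\big(E(p)-E(w_h)\big).
\]
Using $\Psi(w_h)\ge\Psi_0$ we obtain $E(w_h)\le E(p)-\lambda\Psi_0/2+o(1)$ as $h\downarrow0$. The points $w_h$ stay bounded, so $E(w_h)$ is bounded below, and the same inequality gives $\Psi(w_h)\to\Psi_0$. This forces $d(p,w_h)\to\theta d(p,q)$ and $d(w_h,q)\to(1-\theta)d(p,q)$. Thus (A3) holds with $\Lambda_U=\frac12\lambda^-\operatorname{diam}U$.

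For (A4), pass to a subsequence along which the discrete actions converge to their lower limit $\mathsf L<\infty$. Let $z$ be one of the chains and $n$ its number of links. Join $z_{k-1}$ to $z_k$, in time $1/n$ and at constant speed, by a curve of length at most $(1+1/n)d(z_{k-1},z_k)$. Call the resulting curve $c$. Then
\[
\A(S_hc)\le e^{-2\lambda h}(1+1/n)^2\A^n(z).
\]
Let $z_{k_0}$ be an interior node of least slope. On the $k$-th interval apply \eqref{eq:reg} with $v=z_k$ if $k\le k_0$, and with $v=z_{k-1}$ otherwise. Only $z_{k_0}$ is used twice, so for small $h$
\[
\I(S_hc)\le\frac n{n-1}\,\frac{\I^n(z)}{2e^{\lambda h}-1}+\frac{4\A^n(z)}{nI(h)^2}.
\]
The curve $t\mapsto S_{\eps t}x$ joins $x$ to $S_hx$ in time $h/\eps$, with action $\eps(E(x)-E(S_hx))$. This tends to $0$ with $h$, by lower semicontinuity. The same holds at $y$. Concatenate the three curves and rescale time to $[0,1]$, which multiplies the action by at most $1+2h/\eps$. Letting $j\to\infty$ and then $h\downarrow0$ gives $\cost_\eps(x,y)\le\mathsf L$.
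\end{proof}

\begin{rmk}
Some condition like (A3) is needed. On $X=\R$ let $E(t)=t^2\sin(t^{-2})$ and $E(0)=0$. Then (A1), (A2) and Assumption \ref{hyp} hold, yet $\cost_\eps(0,1)\ge\eps\int_0^1|E'|=+\infty$.
\end{rmk}

\subsection{A two-particle scheme}

The next theorem is the discrete version of Section \ref{s:heur}. It uses no compactness.

\begin{theo}\label{t:chain}
Assume \textup{(A1)--(A3)}. Let $x,y\in D(E)$ and $L=d(x,y)$. Let $U$ be a bounded set containing the closed ball of centre $x$ and radius $L+4$, let $m=\inf_UE$, and let
\begin{equation}\label{eq:B}
B>B_0:=E(x)+E(y)-2m+\Lambda_U(L+1).
\end{equation}
For every $a\in(0,1)$ and $n\ge2$ there is an $n$-chain $z$ from $x$ to $y$ with
\[
\max_kE(z_k)\le m+B,\qquad \A^n(z)\le\frac12(L+3a)^2,\qquad \I^n(z)\le\frac{2B^2}{a^2}.
\]
\end{theo}

\begin{proof}
Put $b=a^2/(2nB)$ and choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
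a\sqrt{(B_0+n\delta)/B}+n\delta\le a .
\end{equation}
In particular $B_0+n\delta\le B$ and $\delta<1/2$.

\smallskip\noindent\textbf{The scheme.}
Start from $(p_0,q_0)=(x,y)$ and write $\tau_k=d(p_k,q_k)/(n-k)$. For $0\le k\le n-2$, apply (A3) to $p_k,q_k$ with $\theta=1/(n-k)$. Say that $p_k$ is the point that moves, to $p_k'$; the other case is symmetric.

Apply Ekeland's principle \cite{Eke} to $\Phi=E+d^2(p_k',\cdot)/(2b)$ on the closed unit ball around $p_k'$. It gives a point $w_k$ of this ball such that
\begin{equation}\label{eq:eke}
\Phi(w_k)\le\Phi(p_k'),\qquad \Phi(w_k)\le\Phi(w)+\frac\delta b\,d(w_k,w)\quad\text{for all $w$ in the ball.}
\end{equation}
Set $(p_{k+1},q_{k+1})=(w_k,q_k)$ and
\[
s_k=d(p_k',w_k),\qquad u_k=s_k+\delta,\qquad \ell_k=d(p_k,w_k).
\]
By (A3), \eqref{eq:eke} and the triangle inequality,
\begin{gather}
\ell_k\le\tau_k+u_k,\qquad d(p_{k+1},q_{k+1})\le d(p_k,q_k)-\tau_k+u_k,\label{eq:dist}\\
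E(p_{k+1})+E(q_{k+1})+\frac{s_k^2}{2b}\le E(p_k)+E(q_k)+\Lambda_U\tau_k+\delta.\label{eq:energy}
\end{gather}

\smallskip\noindent\textbf{A priori bounds.}
We show by induction on $k\le n-1$ that $p_k,q_k\in U\cap D(E)$, so that the scheme is well defined, and that
\begin{equation}\label{eq:u}
n\sum_{i<k}u_i^2\le a^2 .
\end{equation}
Suppose this holds up to some $k\le n-2$. Then $\sum_{i<k}u_i\le a<1$, and summing \eqref{eq:dist} gives
\[
\sum_{i<k}\tau_i+d(p_k,q_k)\le L+1,\qquad \sum_{i<k}\ell_i+d(p_k,q_k)\le L+2 .
\]
The second bound shows that $d(x,p_k')\le L+2+\delta$, whichever particle moves. Hence the unit ball around $p_k'$ lies in $U$, and so does $w_k$. The first bound gives $\sum_{i\le k}\tau_i\le L+1$. Summing \eqref{eq:energy} and using $E\ge m$ on $U$, we find
\[
\frac1{2b}\sum_{i\le k}s_i^2\le B_0+n\delta,\qquad E(w_k)\le m+B_0+n\delta\le m+B .
\]
By \eqref{eq:delta}, $(n\sum_{i\le k}u_i^2)^{1/2}\le\sqrt{2nb(B_0+n\delta)}+n\delta\le a$. This closes the induction.

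\smallskip\noindent\textbf{The chain.}
List the successive positions of the first particle, then those of the second in reverse order. This is an $n$-chain $z$ from $x$ to $y$, with interior nodes $w_0,\dots,w_{n-2}$. Its links have lengths $\ell_0,\dots,\ell_{n-2}$ and $\ell_{n-1}:=\tau_{n-1}$. The entropy bound holds at interior nodes by the previous step, and at $x,y$ by \eqref{eq:B}.

Since $s_k<1$, the point $w_k$ is interior to its ball. Letting $w\to w_k$ in \eqref{eq:eke} gives $\sE(w_k)\le u_k/b$. By \eqref{eq:u},
\[
\I^n(z)\le\frac1{2nb^2}\sum_ku_k^2\le\frac{a^2}{2n^2b^2}=\frac{2B^2}{a^2}.
\]
Next, \eqref{eq:dist} gives $\tau_{k+1}\le\tau_k+u_k/(n-k-1)$. With $v_i=u_{n-1-i}$, this means
\[
\tau_k\le\frac Ln+\sum_{i=n-k}^{n-1}\frac{v_i}i .
\]
The dual form of Hardy's inequality \cite[Chapter IX]{HLP} states that $\sum_{j\ge1}(\sum_{i\ge j}v_i/i)^2\le4\sum_iv_i^2$. Together with \eqref{eq:u} it yields
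\begin{equation}\label{eq:tau}
\Big(n\sum_{k=0}^{n-1}\tau_k^2\Big)^{1/2}\le L+2a .
\end{equation}
Since $\ell_k\le\tau_k+u_k$, we conclude that $\sqrt{2\A^n(z)}\le L+3a$.
\end{proof}

\begin{cor}\label{c:rate}
In Setting \ref{setting}, let $x,y,L,B$ be as in Theorem \ref{t:chain}. If $0<\eps B<1$, then
\[
0\le\cost_\eps(x,y)-\tfrac12L^2\le(3L+7)(\eps B)^{2/3}.
\]
\end{cor}

\begin{proof}
Let $n\to\infty$ in Theorem \ref{t:chain}. By (A4), $\cost_\eps(x,y)\le\frac12(L+3a)^2+2(\eps B)^2/a^2$. Take $a=(\eps B)^{2/3}$.
\end{proof}

\section{Small-temperature limit}\label{s:gamma}

Let $\iota_{x,y}(\gamma)$ be $0$ if $\gamma_0=x$ and $\gamma_1=y$, and $+\infty$ otherwise. We treat fixed and moving endpoints together.

\begin{theo}\label{t:gamma}
In Setting \ref{setting}, let $\eps_j\downarrow0$, and let $x_j,y_j\in D(E)$ satisfy
\[
x_j\to x,\qquad y_j\to y,\qquad \eps_j\big(E(x_j)+E(y_j)\big)\to0 .
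\]
Then, for the uniform convergence on $C([0,1],X)$,
\[
\Gamma\text{-}\lim_{j\to\infty}\big(\A_{\eps_j}+\iota_{x_j,y_j}\big)=\A+\iota_{x,y}.
\]
In particular $\Gamma\text{-}\lim_{\eps\downarrow0}(\A_\eps+\iota_{x,y})=\A+\iota_{x,y}$ for all $x,y\in D(E)$.
\end{theo}

\begin{proof}
The lower bound holds because $\A_\eps\ge\A$, the functional $\A$ is lower semicontinuous, and the constraints pass to the limit.

For the upper bound, let $\gamma$ join $x$ to $y$ with $\A(\gamma)<\infty$. Fix an integer $P\ge2$. Put $z_0=x$ and $z_P=y$. For $0<i<P$ choose $z_i\in D(E)$ with $d(z_i,\gamma_{i/P})\le P^{-2}$. Let $z_i^j=z_i$ for $0<i<P$, and let $z_0^j=x_j$, $z_P^j=y_j$.

One bounded set $U$ serves in Theorem \ref{t:chain} for all the pairs $(z^j_{i-1},z^j_i)$. Since $E$ is bounded below on $U$, both $\eps_jE(x_j)$ and $\eps_jE(y_j)$ tend to $0$. So the constants in \eqref{eq:B} can be chosen with $\eps_jB\to0$, and Corollary \ref{c:rate} gives
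\begin{equation}\label{eq:costconv}
\lim_{j\to\infty}\cost_{\eps_j/P}(z^j_{i-1},z^j_i)=\tfrac12d^2(z_{i-1},z_i),\qquad i=1,\dots,P.
\end{equation}
For each $i$ take a curve $\xi^{j,i}$ that attains this cost up to $1/j$, and run it on $[(i-1)/P,i/P]$. The concatenation $\gamma^{j,P}$ joins $x_j$ to $y_j$, and
\[
\A_{\eps_j}(\gamma^{j,P})=P\sum_i\A_{\eps_j/P}(\xi^{j,i}).
\]
By \eqref{eq:costconv} and Minkowski's inequality,
\[
\limsup_{j\to\infty}\A_{\eps_j}(\gamma^{j,P})\le\frac P2\sum_id^2(z_{i-1},z_i)\le\frac12\Big(\sqrt{2\A(\gamma)}+\frac2P\Big)^2 .
\]
On an interval of length $1/P$, a curve $\xi$ moves by at most $\sqrt{2\A(\xi)/P}$. Hence
\[
\limsup_{j\to\infty}\,\sup_td(\gamma^{j,P}_t,\gamma_t)\le CP^{-1/2},
\]
with $C$ depending only on $\A(\gamma)$. If $P_j\to\infty$ slowly enough, $\gamma^{j,P_j}$ is a recovery sequence.
\end{proof}

\begin{rmk}\label{r:glue}
For fixed endpoints, the proof used only that $D(E)$ is dense and that $\cost_\eps(p,q)\to\frac12d^2(p,q)$ for all $p,q\in D(E)$. It applies with any nonnegative Borel function in place of $\sE^2$.
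\end{rmk}

\begin{cor}\label{c:min}
Assume \textup{(A1)--(A3)} and the strong form of Assumption \ref{hyp}, and let $x,y\in D(E)$. Then $\cost_\eps(x,y)$ is attained for every $\eps>0$. As $\eps\downarrow0$, any sequence of minimizers has a subsequence that converges in $\sigma$, at each time, to a geodesic from $x$ to $y$.
\end{cor}

\begin{proof}
By Corollary \ref{c:rate} the cost is finite for small $\eps$, hence for all $\eps$, and it tends to $\frac12d^2(x,y)$. The proof of Proposition \ref{p:criteria}(iii) applies to any sequence of curves from $x$ to $y$ with $\A$ bounded. It gives a pointwise $\sigma$-convergent subsequence along which $\A$ and $\I$ are lower semicontinuous. Apply this first to a minimizing sequence, and then to a sequence of minimizers.
\end{proof}

\section{Rate of convergence of the cost}\label{s:rate}

The exponent $2/3$ comes from the triangle inequality, which charges a sideways displacement at first order. Smoothness of the distance lowers this charge.

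Let $r\in[1,2]$. We call $X$ \emph{$r$-smooth with constant $S$} if the following holds. Whenever $\theta\in(0,1/2]$, $d(p,z)=\theta d(p,q)$ and $d(z,q)=(1-\theta)d(p,q)$, every $w\in X$ satisfies
\begin{equation}\label{eq:smooth}
(1-\theta)d^2(p,w)+\theta d^2(w,q)\le\theta(1-\theta)d^2(p,q)+S\big(s^2+s^r(\theta d(p,q))^{2-r}\big),
\end{equation}
where $s=d(z,w)$. This is a metric variant of uniform smoothness; compare \cite{Ohta}. Every metric space is $1$-smooth with $S=4$. Nonnegative curvature in the sense of Alexandrov is the case $r=2$, $S=1/2$.

\begin{theo}\label{t:smooth}
In the situation of Corollary \ref{c:rate}, suppose that $X$ is $r$-smooth with constant $S$ and that \textup{(A3)} holds with $\delta=0$. Then
\[
\cost_\eps(x,y)-\tfrac12L^2\le\big(2+S+S(L+2)^{2-r}\big)\,(\eps B)^{2r/(r+2)} .
\]
\end{theo}

\begin{proof}
Run the scheme of Theorem \ref{t:chain} with exact steps $p_k'$. Apply \eqref{eq:smooth} with $z=p_k'$, $w=w_k$ and $\theta=1/(n-k)$, and divide by $1-\theta\ge1/2$:
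\[
\ell_k^2+\frac{d^2(p_{k+1},q_{k+1})}{n-k-1}\le\frac{d^2(p_k,q_k)}{n-k}+2S\big(s_k^2+s_k^r\tau_k^{2-r}\big).
\]
Sum over $0\le k\le n-2$. By H\"older's inequality, \eqref{eq:u} and \eqref{eq:tau},
\[
\A^n(z)\le\tfrac12L^2+S\big(a^2+a^r(L+2a)^{2-r}\big).
\]
Take $a=(\eps B)^{2/(r+2)}$, so that $\eps^2\I^n(z)\le2a^r$, and apply (A4).
\end{proof}

\begin{lem}\label{l:smooth}
The plane with the $\ell^r$ norm is $r$-smooth. If a complete separable metric space $M$ is $r$-smooth, then so is $(\mathcal P_2(M),W_2)$, with the same constant.
\end{lem}

\begin{proof}
The modulus of smoothness of $\ell^r$ has power type $r$ \cite[Section 1.e]{LT}. That is,
\[
\|u+h\|+\|u-h\|\le2\|u\|+C\|h\|^r\|u\|^{1-r}\qquad(u\ne0).
\]
If $f$ is a norming functional for $u$, it follows that $\|u+h\|\le\|u\|+f(h)+C\|h\|^r\|u\|^{1-r}$. We may assume $l=\|q-p\|>0$. A norming functional for $q-p$ also norms $z-p$ and $q-z$. Writing $\|w-p\|=\theta l+e_1$ and $\|q-w\|=(1-\theta)l+e_2$, we therefore have
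\[
|e_1|,|e_2|\le s,\qquad e_1+e_2\le2Cs^r(\theta l)^{1-r}.
\]
Expanding the squares gives \eqref{eq:smooth} with $S=4C+1$.

In $\mathcal P_2(M)$, glue optimal plans from the measure $z$ to the measures $p$, $q$ and $w$. This gives random points $Z,P,Q,W$. The triangle inequality for $p,z,q$ is an equality, so $(P,Q)$ is optimal, and almost surely $d(P,Z)=\theta d(P,Q)$ and $d(Z,Q)=(1-\theta)d(P,Q)$. Take expectations in \eqref{eq:smooth} and apply H\"older's inequality to the last term.
\end{proof}

Now let $X=\mathcal P_2(\R^2,\|\cdot\|_r)$ and $E(\rho\,dx)=\int\rho\log\rho\,dx$. Normed spaces with Lebesgue measure satisfy $\CD(0,\infty)$ \cite[Conclusions]{Vil}. By Section \ref{s:cd} and Lemma \ref{l:smooth}, Theorem \ref{t:smooth} applies. Letting $\alpha\downarrow0$ in the next statement shows that its exponent cannot be raised. The case $r=1$ does the same for Corollary \ref{c:rate}.

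\begin{prop}\label{p:sharp}
Let $r\in[1,2]$ and $\alpha\in(0,1)$. Let $\mu$ have density $\alpha v^{\alpha-1}$ on $\{(u,v)\in(0,1)^2\}$, and let $\nu$ be its translate by $(2,0)$. Both have finite entropy, $W_2(\mu,\nu)=2$, and for $0<\eps<1$
\[
\cost_\eps(\mu,\nu)-\tfrac12W_2^2(\mu,\nu)\ge\frac1{81}\,\eps^{2(r+\alpha)/(r+2)} .
\]
\end{prop}

\begin{proof}
The entropies are clearly finite, and the translation is optimal by Jensen's inequality. Put $h=\eps^{2/(r+2)}$ and $\kappa=h^\alpha=\mu(\{v\le h\})$. We must show that every curve $(\mu_t)$ from $\mu$ to $\nu$ has $\A_\eps\ge2+\kappa h^r/81$.

For $t\in(0,1)$, glue optimal plans to get random points $P_i=(U_i,V_i)$ with laws $\mu_i$, for $i=0,t,1$. Then $U_1-U_0$ is at least $1$ and has mean $2$. Hence
\begin{align*}
2\A&\ge\mathbb E\big(\|P_t-P_0\|_r+\|P_1-P_t\|_r\big)^2\ge\mathbb E\big(|U_1-U_0|^r+|V_t-V_0|^r\big)^{2/r}\\
&\ge\mathbb E|U_1-U_0|^2+\mathbb E|V_t-V_0|^r\ge4+\mathbb E|V_t-V_0|^r .
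\end{align*}
If $\mathbb P(|V_t-V_0|>h)>\kappa/4$ for some $t$, then $\A\ge2+\kappa h^r/8$ and we are done.

Otherwise, for every $t$, the measure $\mu_t$ gives mass at least $3\kappa/4$ to $\{-h\le v\le2h\}$ and at most $\kappa/4$ to $\{v<-h\}$. Suppose that $\mu_t=\rho\,dx$ has finite slope. Comparing $\sqrt\rho$ with its vertical translate by $3h$ on the first strip gives
\[
3h\,\|\partial_v\sqrt\rho\|_{L^2}\ge\frac{\sqrt3-1}2\sqrt\kappa\ge\frac{\sqrt\kappa}3 .
\]
The squared slope for the Euclidean norm is $4\|\nabla\sqrt\rho\|^2_{L^2}$ \cite[Theorem 9.3]{AGS1}, and $\|\cdot\|_r\le\sqrt2\,\|\cdot\|_2$. Thus $\sE^2(\mu_t)\ge2\kappa/(81h^2)$ for every $t\in(0,1)$. As $\eps^2=h^{r+2}$, we get $\eps^2\I\ge\kappa h^r/81$, while $\A\ge2$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{The Boltzmann entropy on $\CD(K,\infty)$ spaces}\label{s:cd}

\subsubsection*{Setting}
Let $(M,d_M,\m)$ be a complete separable metric measure space, with $\m$ locally finite and of full support. Let $X=\mathcal P_2(M)$, $d=W_2$ and $E(\rho\m)=\int\rho\log\rho\,d\m$. Assume $\CD(K,\infty)$: any two measures of finite entropy are joined by a geodesic along which $E$ satisfies the $K$-convexity inequality. We assume neither infinitesimal Hilbertianity nor local compactness.

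\subsubsection*{Applicability of our results}
By \cite[Theorem 4.24]{Stu}, there are $c>0$ and $o\in M$ such that $\tilde\m=Z^{-1}e^{-cd_M^2(\cdot,o)}\m$ is a probability measure for a suitable $Z$. Then
\[
E(\mu)=\operatorname{Ent}_{\tilde\m}(\mu)-c\int d_M^2(\cdot,o)\,d\mu-\log Z .
\]
This and the full support give (A2). Condition (A1) is standard, and (A3) holds with $\delta=0$ by Proposition \ref{p:criteria}(i).

Let $\sigma$ be the narrow topology, for which $W_2$ is lower semicontinuous. A $W_2$-bounded sequence with $E$ bounded above has bounded entropy relative to $\tilde\m$. By the Dunford--Pettis theorem its densities are weakly precompact in $L^1(\m)$, and the limits have finite entropy and finite second moment. The squared slope equals the Fisher information \cite[Theorem 9.3]{AGS1}, which is sequentially weakly lower semicontinuous in $L^1(\m)$ \cite[Lemma 4.10]{AGS1}. So Assumption \ref{hyp} holds.

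Therefore \emph{Theorem \ref{t:gamma} holds on every $\CD(K,\infty)$ space, and $\cost_\eps=\frac12W_2^2+O(\eps^{2/3})$ for all endpoints of finite entropy.}

If $M$ is proper, Corollary \ref{c:min} applies too. Indeed, bounded sets of $X$ are then narrowly precompact, and by \eqref{eq:global} a bounded sequence with bounded slopes has bounded entropy.

\subsubsection*{Novelty and related literature}
The $\Gamma$-convergence was known for $\RCD(K,\infty)$ spaces \cite[Section 6.2]{MTV}, which is still the range recorded in \cite{KP}. To our knowledge it is new for non-Riemannian $\CD(K,\infty)$ spaces, such as Finsler manifolds.

\subsection{R\'enyi entropies in negative curvature}

\subsubsection*{Setting}
Let $(M,d_M,\m)$ be a compact weak $\CD(K,N)$ space in the sense of \cite[Definition 29.8]{Vil}, with $\m$ of full support, $K<0$ and $2<N<\infty$. Every closed connected Riemannian manifold qualifies for suitable $K$ and $N$. On $X=(\mathcal P(M),W_2)$ let
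\[
E(\mu)=-\int\rho^{1-1/N}d\m,
\]
where $\rho$ is the density of the absolutely continuous part of $\mu$.

\subsubsection*{Applicability of our results}
The space $X$ is compact, and $E$ is bounded and lower semicontinuous \cite[Theorem 30.6]{Vil}. We check that $E$ is $\omega$-convex. By the $\CD(K,N)$ condition, any $\mu_0,\mu_1$ admit a geodesic and an optimal plan $\pi$ such that
\[
E(\mu_t)\le-(1-t)\int\beta_{1-t}^{1/N}\rho_0^{1-1/N}(x)\,\pi(dy|x)\m(dx)-t\int\beta_t^{1/N}\rho_1^{1-1/N}(y)\,\pi(dx|y)\m(dy).
\]
Here
\[
\beta_t=\Big(\frac{\sinh t\vartheta}{t\sinh\vartheta}\Big)^{N-1},\qquad \vartheta=d_M(x,y)\sqrt{\frac{|K|}{N-1}} .
\]
The derivative of $\log(\sinh u/u)$ is at most $u/3$, so $1-\beta_t^{1/N}\le|K|(1-t)d_M^2/(3N)$. By H\"older's inequality,
\begin{align*}
\int d_M^2\,\rho_0^{1-1/N}\,\pi(dy|x)\m(dx)&\le\m(M)^{1/N}\Big(\int d_M^{2N/(N-1)}d\pi\Big)^{1-1/N}\\
&\le\m(M)^{1/N}(\operatorname{diam}M)^{2/N}\,W_2(\mu_0,\mu_1)^{2-2/N},
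\end{align*}
and likewise for $\rho_1$. Thus $E$ is $\omega$-convex with $\omega(s)=Cs^{2-2/N}$, which is $o(s)$ because $N>2$.

By \eqref{eq:global}, the strong form of Assumption \ref{hyp} holds for the metric topology. \emph{Theorem \ref{t:gamma} and Corollaries \ref{c:rate} and \ref{c:min} therefore hold for all endpoints.}

\subsubsection*{Novelty and related literature}
In \cite[Section 6.3]{MTV} these entropies are treated only on $\RCD^*(0,N)$ spaces. The argument above needs neither an $\EVI$ flow nor $\lambda$-convexity.

\subsection{Metric graphs}

\subsubsection*{Setting}
Let $G$ be a finite connected metric graph, $\m$ its normalized length measure, and $E$ the Boltzmann entropy on $(\mathcal P(G),W_2)$. As in \cite{KP}, we define $\I$ through the Fisher information
\[
F(\rho\m)=4\int|(\sqrt\rho)'|^2d\m,\qquad\sqrt\rho\in H^1(G),
\]
in place of $\sE^2$, with $F=+\infty$ for all other measures. Functions in $H^1(G)$ are continuous at the vertices.

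We use two known facts. First, by \cite{EFMM}, for a weakly continuous curve $\rho_t\m$ the quantity $2\A$ is the minimum of $\iint J^2/\rho$ over all fluxes $J$ such that $\frac d{dt}\int\phi\rho_t=\int\phi'J_t$ for every continuous, edgewise $C^1$ function $\phi$. Second, the heat semigroup $H_s$ of the form $\int|f'|^2$ on $H^1(G)$ has, for each $s>0$, a kernel bounded above and away from zero; see \cite[Section 2.2]{KP}.

\subsubsection*{Applicability of our results}
We do not claim (A3) here. We prove the convergence of the cost directly and then use Remark \ref{r:glue}.

\begin{theo}
If $\mu,\nu\in\mathcal P(G)$ have finite entropy, then $\A_\eps+\iota_{\mu,\nu}$ $\Gamma$-converges to $\A+\iota_{\mu,\nu}$ as $\eps\downarrow0$, for the uniform convergence of curves.
\end{theo}

\begin{proof}
By Remark \ref{r:glue}, it suffices to join any two measures $\mu,\nu$ of finite entropy by curves with $\I<\infty$ and with $\A$ arbitrarily close to $\frac12W_2^2(\mu,\nu)$.

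\smallskip\noindent\textbf{Step 1.}
We show that a $W_2$-geodesic between bounded densities has uniformly bounded densities. Every minimizing geodesic of $G$ has the form $t\mapsto c((1-t)a+tb)$, where $c$ is one of finitely many unit-speed edge paths and $|b-a|=d_G(c(a),c(b))$. Split an optimal dynamical plan according to $c$.

Since $c$ is $1$-Lipschitz, cyclical monotonicity gives $(a-a')(b-b')\ge0$ for any two geodesics of the same class in the support of the plan. So if $(1-t)a+tb$ is confined to an interval of length $l$, then $a$ is confined to an interval of length $l/(1-t)$, and $b$ to one of length $l/t$. One of these lengths is at most $2l$. Each class thus contributes a density bounded uniformly in $t$.

\smallskip\noindent\textbf{Step 2.}
Fix $h>0$. For small $\eta>0$ write
\[
H_h\mu=\eta\m+(1-\eta)\mu',\qquad H_h\nu=\eta\m+(1-\eta)\nu',
\]
where $\mu',\nu'$ are probability measures with bounded densities. Let $\mu'_t$ be a geodesic between them, and put $\rho_t\m=\eta\m+(1-\eta)\mu_t'$. Then $\eta\le\rho\le C$ by Step 1, and this curve has a flux with $\iint J^2/\rho\le W_2^2(\mu',\nu')$. In particular $J\in L^2$.

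Decompose $J_t=\psi_t'+J_t^\perp$, where $\psi_t\in H^1(G)$ and $J_t^\perp$ is $L^2$-orthogonal to all derivatives of $H^1(G)$ functions. For $\kappa>0$ set $J^\kappa_t=(H_\kappa\psi_t)'+J_t^\perp$. Then
\[
\frac d{dt}\int\phi\,H_\kappa\rho_t=\int(H_\kappa\phi)'\psi_t'=\int\phi'(H_\kappa\psi_t)'=\int\phi'J_t^\kappa ,
\]
so $J^\kappa$ is a flux for $H_\kappa\rho$. As $\kappa\downarrow0$, we have $J^\kappa\to J$ and $H_\kappa\rho\to\rho$ in $L^2((0,1)\times G)$, while $H_\kappa\rho\ge\eta$. Hence
\[
\iint\frac{(J^\kappa)^2}{H_\kappa\rho}\to\iint\frac{J^2}\rho .
\]
Moreover $F(H_\kappa\rho_t\,\m)\le\eta^{-1}\|(H_\kappa\rho_t)'\|_{L^2}^2\le C^2/(\eta\kappa)$.

\smallskip\noindent\textbf{Step 3.}
The curve of Step 2 joins $H_{h+\kappa}\mu$ to $H_{h+\kappa}\nu$. The heat trajectory $s\mapsto H_s\mu$ has squared speed at most $F(H_s\mu)$, and
\[
\int_0^{h+\kappa}F(H_s\mu)\,ds=E(\mu)-E(H_{h+\kappa}\mu).
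\]
This tends to $0$ with $h+\kappa$, by lower semicontinuity. The same holds for $\nu$. Concatenate the three curves and rescale time. The result has $\I<\infty$. Letting $\kappa$, then $\eta$, then $h$ tend to $0$, the upper limit of its kinetic energy is at most $\frac12W_2^2(\mu,\nu)$.
\end{proof}

\subsubsection*{Novelty and related literature}
Krautz and Pietschmann \cite{KP} obtain the convergence of optimal values and minimizers through the static problem. They explain in their Section 2.3 why the recovery sequence of \cite{MTV} is not available on graphs. The theorem above supplies the $\Gamma$-convergence of the dynamical problem that they leave open.

\end{document}
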